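\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\title{Three-spheres and spectral inequalities for the Neumann problem in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a three-spheres inequality, up to the boundary, for elliptic equations with Neumann or Robin conditions in an arbitrary bounded convex domain of $\R^n$.

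It follows that the Lebeau--Robbiano spectral inequality holds with its optimal rate, and that the Neumann heat equation is null controllable, in every such domain.

The same results hold in quasiconvex Lipschitz domains, in particular in $C^1$ domains, and for Lipschitz leading coefficients.
\end{abstract}

\section{Introduction}

In the mid-nineties Lebeau and Robbiano \cite{LR1}, and Fursikov and Imanuvilov \cite{FI}, proved that the temperature of a smooth body $\Omega$ can be driven to zero, in any time, by a source acting on any open subset $\cO$. The first approach was later condensed \cite{JL,LZ} into the \emph{spectral inequality}
\begin{equation}\label{LR}
\|f\|_{L^2(\Omega)}\le Ce^{C\sqrt\lambda}\|f\|_{L^2(\cO)},
\end{equation}
where $f$ is any linear combination of eigenfunctions with eigenvalues at most $\lambda$.

Behind \eqref{LR} lies an estimate of propagation of smallness for an elliptic equation in $\Omega\times\R$. This estimate has to be of H\"older type, and it has to reach the boundary. Interior three-spheres inequalities alone reach the boundary only at a logarithmic rate \cite{ARRV}. Hence the boundary condition must be used, and this is where the shape of $\Omega$ matters. Here we settle the case of an insulated convex body, with no smoothness assumption and in every dimension.

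\subsection{The Dirichlet condition}

For the Dirichlet condition, convexity has long been known to replace smoothness. Adolfsson, Escauriaza and Kenig \cite{AEK} proved a boundary doubling inequality in convex domains. Apraiz, Escauriaza, Wang and Zhang \cite{AEWZ} proved \eqref{LR} in locally star-shaped Lipschitz domains, a class which contains all convex domains and all $C^1$ domains. Variable coefficients in quasiconvex domains were studied by Zhu and Zhuge \cite{ZZ}.

These results rest on a sign. In a Carleman estimate for $v=e^{\tau\varphi}u$, the only boundary term is $-2\tau\int_{\partial\Omega}\partial_\nu\varphi\,|\partial_\nu v|^2$. It can be discarded if $\nabla\varphi$ points into $\Omega$.

\subsection{The Neumann condition}

For the Neumann condition the boundary term also contains the tangential gradient of $v$, with the opposite sign. The classical remedies use the curvature of $\partial\Omega$. Smooth boundaries were treated in \cite{FI,LR2}. A $C^{1,1}$ boundary can be flattened so that the reflected coefficients are Lipschitz. In this class Adolfsson and Escauriaza \cite{AE} proved strong unique continuation at the boundary, and Burq and Moyano \cite{BM} proved \eqref{LR} for measurable sets $\cO$. The recent boundary spectral inequalities of Chen, Liu and Liu \cite{CLL} assume the same regularity in the Neumann case.

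Less is known below $C^{1,1}$. Dipierro, Felli and Valdinoci \cite{DFV} studied the vertex of a cone. Cai, Zhu and Zhuge \cite{CZZ} treated planar $C^{1,\alpha}$ domains and planar convex domains, where a stream function turns the Neumann condition into the Dirichlet one. This device does not apply to $\Omega\times\R$. Very recently Li \cite{Li} proved a doubling inequality for harmonic functions with zero Neumann data in $C^{1,\alpha}$ domains of $\R^n$, $n\ge3$. A convex domain may have a dense set of edges, and corners with small opening of every codimension. To our knowledge, both \eqref{LR} and null controllability were open for the Neumann Laplacian in general convex domains, and so was the boundary three-spheres inequality when $n\ge3$.

\subsection{The scheme of the proof}

We shall not estimate the boundary term at all. The starting observation is that no Neumann solution $\cos(\sqrt E\,t)$ of $-w''=Ew$ decays on the half-line, whatever $E\in\C$. Thus, if $\nabla\varphi$ points strictly inward, one expects $e^{\tau\varphi}u$ to be much smaller near the boundary than many wavelengths away from it. We proceed as follows.

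\begin{enumerate}[I)]
\item We formulate this expectation as a \emph{layer estimate} at the scale $1/\tau$. When it holds, $u$ can be cut off near $\partial\Omega$, and the error is absorbed by an interior Carleman estimate with a Hardy term (Lemma~\ref{absorb}).
\item By compactness, the layer estimate reduces to a Liouville theorem in unbounded convex sets (Lemma~\ref{compact}).
\item We prove the Liouville theorem (Theorem~\ref{liouville}) by downward induction on the number of directions along which the set is invariant. Far away along the boundary one more such direction appears, so that step I) becomes available at infinity.
\item We deduce the three-spheres inequality, and we iterate it to get \eqref{LR}.
\end{enumerate}

\subsection{Hypotheses and main results}

An \emph{$M$-epigraph} is a set which, after a rigid motion, has the form $\{x_n>Z(x')\}$, with $Z:\R^{n-1}\to\R$ of Lipschitz constant at most $M$. In dimension one it is a half-line. We write $\nu$ for the outer unit normal, $\|\cdot\|_G$ for the norm of $L^2(G)$, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

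\begin{defin}[Quasiconvex domains]\label{qc}
Let $\rho_0,M>0$ and let $\omega\ge0$ be nondecreasing, with $\omega(0^+)=0$. An open set $\Omega\subset\R^n$, $n\geq2$, is \emph{quasiconvex} with data $\rho_0,M,\omega$ if it coincides with an $M$-epigraph in each ball $B_{\rho_0}(p)$, $p\in\partial\Omega$, and
\begin{equation}\label{quasi}
(z-x)\cdot\nu(x)\le|z-x|\,\omega(|z-x|)\quad\text{for a.e. }x\in\partial\Omega\text{ and every }z\in\overline\Omega .
\end{equation}
\end{defin}

This is a version of the notion used in \cite{ZZ}. Bounded $C^1$ domains are quasiconvex. Bounded convex domains are quasiconvex with $\omega=0$, and with $\rho_0,M$ controlled by $n$, the diameter and a lower bound on the volume. If $\Omega$ is quasiconvex, so is $\Omega\times\R$, with the same data.

We consider the problem
\begin{equation}\label{pb}
\left\{\begin{array}{ll}
\cL u:=-\dv(A\nabla u)+b\cdot\nabla u+Vu=f&\text{in }\Omega\cap U,\\
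A\nabla u\cdot\nu+\beta u=0&\text{on }\partial\Omega\cap U,
\end{array}\right.
\end{equation}
where $U\subset\R^n$ is open. A \emph{solution in $U$} is a function $u$, possibly complex valued, which belongs to $H^1(\Omega\cap U_1)$ for every open $U_1\Subset U$ and satisfies
\[
\int_\Omega\big(A\nabla u\cdot\nabla\phi+(b\cdot\nabla u+Vu-f)\phi\big)+\int_{\partial\Omega}\beta u\phi=0\quad\text{for every }\phi\in C_c^\infty(U).
\]
The matrix $A$ is real, symmetric and defined on $\R^n$. In the three theorems below we assume that, for some $K\ge1$,
\begin{equation}\label{coeff}
K^{-1}I\le A\le KI,\qquad |A(x)-A(y)|\le K|x-y|,\qquad |b|,|V|,|\beta|\le K .
\end{equation}
We call $n,K,\rho_0,M,\omega$ the \emph{a-priori data}.

\begin{theorem}[Three-spheres inequality up to the boundary]\label{three}
Let $\Omega$ be quasiconvex. There exist $r_0,C>0$ and $\alpha\in(0,1)$, only depending on the a-priori data, with the following property. If $x_0\in\overline\Omega$, $0<r\le r_0$, and $u$ solves \eqref{pb} with $f=0$ in $B_{6Kr}(x_0)$, then
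\begin{equation}\label{3s}
\|u\|_{\Omega\cap B_{2r}(x_0)}\le C\|u\|^\alpha_{\Omega\cap B_r(x_0)}\|u\|^{1-\alpha}_{\Omega\cap B_{6Kr}(x_0)} .
\end{equation}
\end{theorem}

When $\Omega$ is bounded and $V,\beta$ are real, let $H$ be the self-adjoint operator in $L^2(\Omega)$ associated with the form
\[
\int_\Omega\big(A\nabla u\cdot\nabla\bar u+V|u|^2\big)+\int_{\partial\Omega}\beta|u|^2,\qquad u\in H^1(\Omega).
\]

\begin{theorem}[Spectral inequality]\label{spectral}
Let $\Omega$ be bounded, connected and quasiconvex, and let $\cO\subset\Omega$ be measurable with $|\cO|>0$. Then \eqref{LR} holds for every $\lambda\ge1$ and every linear combination $f$ of eigenfunctions of $H$ with eigenvalues at most $\lambda$. The constant $C$ only depends on the a-priori data, $\diam\Omega$ and $|\cO|$.

In particular, for the Neumann Laplacian in a bounded convex domain, $C$ only depends on $n$, $\diam\Omega$ and $|\cO|$.
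\end{theorem}

\begin{theorem}[Null controllability]\label{control}
Under the same hypotheses, for every $t_0\in(0,1]$ and $y_0\in L^2(\Omega)$ there exists $h\in L^2(\cO\times(0,t_0))$ such that the solution of
\[
\partial_ty+Hy=1_\cO h,\qquad y(0)=y_0,
\]
satisfies $y(t_0)=0$. Moreover $\|h\|_{\cO\times(0,t_0)}\le Ce^{C/t_0}\|y_0\|_\Omega$, with $C$ depending on the same quantities as in Theorem~\ref{spectral}.
\end{theorem}

\subsection{Comments}

\begin{enumerate}[1)]
\item The rate $\sqrt\lambda$ in \eqref{LR} is optimal already for smooth domains \cite{JL}.
\item Our constants are uniform over the stated classes, but they are obtained by compactness and are not explicit.
\item We do not claim a doubling inequality at boundary points. It does not follow from \eqref{3s}.
\item The induction in step III) is in the spirit of Federer's dimension reduction. The two cases in Proposition~\ref{single} adapt, respectively, the argument of Combes and Thomas \cite{CT} and the exponential weight method for the absence of positive eigenvalues, as in Froese and Herbst \cite{FH}.
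\end{enumerate}

Section~\ref{s2} contains steps I) and II). The Liouville theorem is proved in Section~\ref{s3}, and Theorem~\ref{three} in Section~\ref{s4}. In Section~\ref{s5} we obtain propagation of smallness up to the boundary, and Theorems~\ref{spectral} and \ref{control}.

\section{The boundary layer}\label{s2}

In this section $n\ge1$, the domain is denoted by $D$, and $d=\mathrm{dist}(\cdot,\partial D)$. We keep the assumption $K^{-1}I\le A\le KI$. The coefficients $b,V,\beta$ are bounded, and the bounds which matter are stated each time.

We shall often use Caccioppoli's inequality. If $D$ is an $M$-epigraph, $|b|,|\beta|\le K$, $\re V\ge-K$, and $u$ is a solution in a ball $B_{\rho+1}$, then
\begin{equation}\label{cacc}
\int_{D\cap B_\rho}\big(|\nabla u|^2+(K+\re V)|u|^2\big)\le C\int_{D\cap B_{\rho+1}}\big(|u|^2+|f|^2\big),
\end{equation}
with $C=C(n,K,M)$. To see this, test with $\chi^2\bar u$, where $\chi$ is a cut-off, take real parts, and use $\int_{\partial D}|\chi u|^2\le C\|\chi u\|_D\|\nabla(\chi u)\|_D$.

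\begin{defin}[Layer estimate]
Let $\Phi$ be a real weight and $T$ a positive function. Let $\varepsilon>0$ and $R\ge3$. A solution of $\cL u=f$ satisfies the \emph{$(\varepsilon,R)$-layer estimate} at $p\in\partial D$ if, with $T_p=T(p)$,
\begin{equation}\label{LE}
\int_{D\cap B_{3/T_p}(p)}e^{2\Phi}|u|^2\le\int_{D\cap B_{R/T_p}(p)}e^{2\Phi}\left(\frac{\varepsilon|u|^2}{\langle T_p(x-p)\rangle^{n+2}}+\frac{R|f|^2}{T_p^4}\right).
\end{equation}
\end{defin}

One should think of $1/T$ as the local wavelength. In the next lemma it is essential that $\varepsilon_0$ does not depend on $R$.

\begin{lemma}[Absorption of the layer]\label{absorb}
For every $K_1\ge K$ there exists $\varepsilon_0=\varepsilon_0(n,K_1)>0$ with the following property. Let $D\neq\R^n$ and $U$ be open, $U'\subset U$ measurable, $R\ge3$, and $\Phi,T\in C^2(U)$ with $\inf T>0$. Let $\zeta\in C^2(\R^n)$, $0\le\zeta\le1$. Assume the following.
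\begin{enumerate}[a)]
\item In $U$ we have $|\nabla(1/T)|\le1/(8R)$ and
\[
|\nabla\Phi|,|\nabla A|,|b|,|\nabla\zeta|\le K_1T,\qquad -\re V,\ |D^2\zeta|\le K_1T^2,\qquad|D^2T|\le K_1T^3 .
\]
\item $B_{4R/T(x)}(x)\subset U$ for $x\in\overline D\cap\supp\zeta$, and $\zeta=1$ in $B_{2/T(x)}(x)$ for $x\in D\cap U'$.
\item Every $w\in H^2$ with compact support in $D\cap U$ satisfies
\begin{equation}\label{CH}
\|Te^\Phi w/d\|_{D}\le K_1\|e^\Phi\cL w\|_{D}.
\end{equation}
\item $\cL u=f$ in $D\cap U$, the functions $T^2e^\Phi u$ and $e^\Phi f$ belong to $L^2(D\cap U)$, and the $(\varepsilon_0,R)$-layer estimate holds at every $p\in\partial D\cap\supp\zeta$.
\end{enumerate}
Then, with $C=C(n,K_1,R)$,
\begin{equation}\label{abs}
\Big\|\frac{T^2e^\Phi u}{1+Td}\Big\|_{D\cap U}\le C\Big(\|T^2e^\Phi u\|_{(D\cap U)\setminus U'}+\|e^\Phi f\|_{D\cap U}\Big).
\end{equation}
\end{lemma}

\begin{proof}
In this proof $C$ only depends on $n,K_1$. Set
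\[
v=e^\Phi u,\qquad W=\frac{T^2}{1+Td},\qquad\Lambda=\{x\in D\cap U'\ |\ Td\le1\},
\]
and let $F$ be the sum in parentheses in \eqref{abs}. By a), $T$ is comparable to $T(x)$, within a factor $2$, on each ball $B_{4R/T(x)}(x)$ appearing in b).

Let $\tilde d$ be a regularized distance \cite[Ch.~VI, \S2]{St}, so that $c_nd\le\tilde d\le d$, $|\nabla\tilde d|\le C$ and $|D^2\tilde d|\le C/d$. Let $\chi=\chi_0(T\tilde d)$, where $\chi_0$ is a smooth cut-off which vanishes on $[0,c_n/8]$ and equals $1$ on $[c_n/4,\infty)$. The function $\psi=\chi\zeta$ vanishes where $Td\le c_n/8$, equals $1$ in $(D\cap U')\setminus\Lambda$, and satisfies $|\nabla\psi|\le CT$ and $|D^2\psi|\le CT^2$. Hence
\[
|\cL(\psi u)|\le|f|+C\big(T|\nabla u|+T^2|u|\big)1_{\supp\nabla\psi}.
\]
If $x\in\supp\nabla\psi$, the ball with centre $x$ and radius $c_n/(16T(x))$ lies in $D\cap U$. It lies in $\{Td\le1\}$ if $x\in\supp\nabla\chi$, and it misses $U'$ if $x\in\supp\nabla\zeta$. The oscillation of $\Phi$ on it is at most $C$. We apply the interior Caccioppoli inequality on a family of such balls, with bounded overlap, whose halves cover $\supp\nabla\psi$. This gives
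\[
\|e^\Phi\cL(\psi u)\|_D\le C\big(\|T^2v\|_\Lambda+F\big).
\]
Since $A$ is locally Lipschitz, $u\in H^2_{loc}(D\cap U)$, and \eqref{CH} applies to $\psi u$. If the support is unbounded we first insert a cut-off at infinity. Its contribution tends to zero by the same estimate, because $\inf T>0$ and $T^2v\in L^2$. As $W\le\min\{T/d,T^2\}$, we obtain
\begin{equation}\label{abs1}
\|Wv\|^2_{D\cap U}\le C\big(\|T^2v\|^2_\Lambda+F^2\big).
\end{equation}

Choose a maximal family of points $p_i\in\partial D\cap\supp\zeta$ such that the balls $B_{1/(4T(p_i))}(p_i)$ are disjoint. By b), a boundary point nearest to a point of $\Lambda$ belongs to $\supp\zeta$. Therefore the balls $B_{3/T(p_i)}(p_i)$ cover $\Lambda$.

Fix $x\in D\cap U$, and consider the indices $i$ with $x\in B_{R/T(p_i)}(p_i)$. For them $T(p_i)$ is comparable to $T(x)$, and $|x-p_i|\ge d(x)$. For $s\geq 1$, at most $Cs^n$ of them satisfy $T(x)|x-p_i|\le s$. Summing dyadically over these indices,
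\[
\sum_i\frac{T(p_i)^4}{\langle T(p_i)(x-p_i)\rangle^{n+2}}\le CW(x)^2 .
\]
We multiply \eqref{LE} at $p_i$ by $T(p_i)^4$ and add, obtaining
\[
\|T^2v\|_\Lambda^2\le C\varepsilon_0\|Wv\|^2_{D\cap U}+CR^{n+1}\|e^\Phi f\|^2_{D\cap U}.
\]
For $\varepsilon_0$ small, this and \eqref{abs1} give \eqref{abs}.
\end{proof}

Every sequence of $M$-epigraphs $D_j$ with $0\in\partial D_j$ has a subsequence along which the defining rotations converge and the defining functions converge locally uniformly. The limits define an $M$-epigraph $D$, and we write $D_j\to D$. The next lemma describes what remains when the layer estimate fails for larger and larger $R$, after rescaling to $p=0$ and $T_p=1$.

\begin{lemma}[Compactness]\label{compact}
Let $D_j\to D$. Let $u_j$ solve \eqref{pb} in $B_j$, with domain $D_j$, coefficients $A_j,b_j,V_j,\beta_j$ and right-hand side $f_j$. Assume that, uniformly on bounded sets,
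\[
A_j\to A_\infty,\qquad b_j\to0,\qquad\beta_j\to0,\qquad V_j\to-E,\qquad\Phi_j\to a\cdot x,
\]
where $A_\infty$, $E\in\C$ and $a\in\R^n$ are constant. Assume also that, for a fixed $\varepsilon>0$,
\begin{equation}\label{fail}
\int_{D_j\cap B_j}e^{2\Phi_j}\big(\varepsilon\langle x\rangle^{-n-2}|u_j|^2+j|f_j|^2\big)\le\int_{D_j\cap B_3}e^{2\Phi_j}|u_j|^2=1.
\end{equation}
Then there is a solution $u\not\equiv0$ of $-\dv(A_\infty\nabla u)=Eu$ in $D$, $A_\infty\nabla u\cdot\nu=0$ on $\partial D$, such that $\int_D\langle x\rangle^{-n-2}|e^{a\cdot x}u|^2<\infty$.
\end{lemma}

\begin{proof}
By \eqref{fail} and \eqref{cacc}, for each $\rho$ the norms of $u_j$ in $H^1(D_j\cap B_\rho)$ are bounded, and $\|f_j\|_{D_j\cap B_\rho}\to0$. Extend $u_j$ by vertical reflection across the graph $\partial D_j$. A subsequence converges to some $u$, weakly in $H^1_{loc}(\R^n)$ and strongly in $L^2_{loc}(\R^n)$. Moreover $1_{D_j}\to1_D$ almost everywhere, and the traces of $u_j$ are locally bounded in $L^2(\partial D_j)$. Hence we can pass to the limit in the weak formulation. The equality in \eqref{fail} gives $u\not\equiv0$ in $D$, and the inequality gives the growth bound.
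\end{proof}

\section{A Liouville theorem in convex sets}\label{s3}

Let $D\ne\R^n$ be a nonempty open convex set. Its \emph{recession cone} is the closed convex cone
\[
\Gamma(D)=\{\xi\in\R^n\ |\ D+\xi\subset D\}.
\]
If $a\in\inte\Gamma(D)$, then $a\neq0$ and $D$ is a Lipschitz epigraph with axis $a$. We say that $v$ has \emph{polynomial growth} in $D$ if $\int_D\langle x\rangle^{-N}|v|^2<\infty$ for some $N$. A \emph{Neumann solution} in $D$ is a solution in the sense of \eqref{pb} with $A=I$, $\beta=0$ and $U=\R^n$.

\begin{theorem}[Liouville theorem]\label{liouville}
Let $a\in\inte\Gamma(D)$, and let $u$ be a Neumann solution of $\Delta u=0$ in $D$. If $e^{a\cdot x}u$ has polynomial growth, then $u\equiv0$.
\end{theorem}

The function $e^{-a\cdot x}$ need not be bounded in $D$, so this does not follow from the maximum principle.

\subsection{The induction}

Let $k\le n-1$ be the dimension of the largest linear subspace contained in $\Gamma(D)$. We fix $n$ and argue by downward induction on $k$. Thus, \emph{throughout this section we assume that Theorem~\ref{liouville} holds for all convex sets with a larger value of $k$}. For $k=n-1$ this assumption is empty.

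After a rigid motion $D=\R^k\times Y$, with variables $(z,y)$. Here $0\in Y\subset\R^m$, $m=n-k$, and the cone $\Gamma=\Gamma(Y)$ has nonempty interior and contains no line. Every limit of $y/|y|$, as $y\to\infty$ in $\overline Y$, belongs to $\Gamma$.

The dual cone $\Gamma^*=\{\xi\ |\ \xi\cdot y\geq0\text{ for all }y\in\Gamma\}$ also has nonempty interior. The two interiors meet. Otherwise some $\xi\neq0$ would be nonnegative on $\Gamma$ and nonpositive on $\Gamma^*$, which gives $\xi\in\Gamma^*$ and $|\xi|^2\le0$. We fix a unit vector $\ell\in\inte\Gamma\cap\inte\Gamma^*$. There are $c_0,C_0>0$ such that
\begin{equation}\label{ell}
\ell\cdot y\ge c_0|y|-C_0\quad\text{for every }y\in\overline Y .
\end{equation}

Set $\cE=\{-\varsigma\cdot\varsigma\ |\ \varsigma\in\C^k\}$. This is $\{0\}$ if $k=0$, and $\C$ otherwise. The inductive assumption will be used through the following lemma.

\begin{lemma}[Limits at infinity]\label{far}
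Let $p_j\in\partial Y$, $|p_j|\to\infty$, $\inf T_j>0$ and $T_j(Y-p_j)\to Y'$. Let $E\in\cE$ and $a\in\inte\Gamma$. If $w$ is a Neumann solution of $-\Delta w=Ew$ in $Y'$ and $e^{a\cdot y}w$ has polynomial growth, then $w\equiv0$.
\end{lemma}

\begin{proof}
The set $Y'$ is convex and $\Gamma\subset\Gamma(Y')$. We may assume $p_j/|p_j|\to\xi\in\Gamma$. The closure of $T_j(Y-p_j)$ contains the segment from $0$ to $-T_jp_j$. Hence $\overline{Y'}$ contains the ray $\{-t\xi\ |\ t\ge0\}$, and $\Gamma(Y')$ contains the line $\R\xi$.

Write $E=-\varsigma\cdot\varsigma$. Then $u=e^{i\varsigma\cdot z}w(y)$ is a harmonic Neumann solution in $\R^k\times Y'$, and $e^{\im\varsigma\cdot z+a\cdot y}u$ has polynomial growth. By the inductive assumption $u\equiv0$.
\end{proof}

\subsection{A single frequency}

\begin{proposition}\label{single}
Let $E\in\cE$ and $a\in\inte\Gamma$. If $w$ is a Neumann solution of $-\Delta w=Ew$ in $Y$ and $e^{a\cdot y}w$ has polynomial growth, then $w\equiv0$.
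\end{proposition}

Write $-E=(\kappa+i\theta)^2$, with $\kappa\ge0$ and $\theta\in\R$, so that
\begin{equation}\label{kappa}
\re E=\theta^2-\kappa^2,\qquad|\im E|=2\kappa|\theta| .
\end{equation}
The main case is $m\ge2$ and $\kappa<|a|$. For it we need a Carleman estimate at infinity.

Fix $\eta\in(0,\frac12)$ such that $B_{2\eta}(\ell)\subset\Gamma$ and $\eta|a|\le a\cdot\ell$. Given $\gamma\in(0,\frac12)$ and $\mu\ge0$, we define
\begin{equation}\label{weight}
g=\ell\cdot y+\eta|y|,\qquad\Phi=a\cdot y+\frac{\mu}{1-\gamma}\,g^{1-\gamma},\qquad N=\nabla\Phi,\qquad T=|N|
\end{equation}
in the set $U_0=\{|y|>R_0,\ \ell\cdot y>c_0|y|/2\}$. For $R_0$ large, $U_0$ contains $\overline Y\cap\{|y|>R_0\}$.

In this subsection $c,C,\sigma$ are positive constants which may depend on $Y,\ell,a,E,\eta$, but not on $\mu,\gamma,R_0$. Set $s=\mu g^{-\gamma}$ and $q=s/|y|$, and let $\Pi$ be the orthogonal projection onto $y^\perp$. We have $N=a+s\nabla g$, where $a\cdot\nabla g\ge0$, $\frac12\le|\nabla g|\le2$ and $B_\eta(\nabla g)\subset\Gamma$. Hence
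\begin{equation}\label{w1}
T^2\ge|a|^2+s^2/4,\qquad q\le2T/|y|,\qquad \overline{B_{\sigma T}(N)}\subset\Gamma .
\end{equation}
Moreover $c_0|y|/2\le g\le2|y|$ and $D^2g=\eta\Pi/|y|$. Therefore
\begin{equation}\label{w2}
D^2\Phi\ge q(\eta\Pi-C\gamma I),\qquad|D^j\Phi|\le Cq|y|^{2-j}\quad\text{for }j=2,3,4 .
\end{equation}

\begin{lemma}[Carleman estimate at infinity]\label{carlinf}
Let $m\geq 2$ and $\kappa<|a|$. There exist $\gamma$, $R_0$ and $C$ such that, for every $\mu\ge0$ and every $\phi\in H^2$ with compact support in $Y\cap U_0$,
\[
\|Te^\Phi\phi/d\|_Y\le C\|e^\Phi(\Delta+E)\phi\|_Y .
\]
\end{lemma}

\begin{proof}
By density we may take $\phi$ smooth. With $v=e^\Phi\phi$ we have $-e^\Phi(\Delta+E)\phi=Sv+\cA v$, where
\[
S=-\Delta-T^2-\re E,\qquad\cA=2N\cdot\nabla+\Delta\Phi-i\im E .
\]
Integration by parts gives
\begin{equation}\label{comm}
2\re\int Sv\,\overline{\cA v}=\int\Big(4D^2\Phi(\nabla v,\nabla\bar v)+4D^2\Phi(N,N)|v|^2-\Delta^2\Phi\,|v|^2\Big).
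\end{equation}
Let us set
\[
Q=\int q\big(|\nabla v|^2+T^2|v|^2\big),\qquad Q_\Pi=\int q\big(|\Pi\nabla v|^2+|\Pi N|^2|v|^2\big),
\]
\[
\cR=R_0^{-1/2}\big(\|Sv\|^2+\|\cA v\|^2+Q\big).
\]
The weight is convex only in the angular directions. The point is to show that these control the radial one, namely
\begin{equation}\label{ang}
Q\le C(Q_\Pi+\cR).
\end{equation}

By \eqref{w1}, $q/T^2\le C/R_0$, so that $\|qv\|^2\le CQ/R_0$. Let $h=q$ or $h=q|\Pi N|^2/T^2$. In both cases $0\le h\le q$ and $|\nabla h|\le Cq/R_0$. Multiplying $Sv$ by $h\bar v$ and integrating, we find
\begin{equation}\label{i}
\int h|\nabla v|^2=\int h\,(T^2+\re E)|v|^2+O(\cR).
\end{equation}
Next, $2N\cdot\nabla v=i(\im E)v+(\cA v-v\Delta\Phi)$, and
\[
\int qT^{-2}|\cA v-v\Delta\Phi|^2\le CR_0^{-1}\big(\|\cA v\|^2+Q\big).
\]
Since $|E|\le CT^2$, it follows that
\begin{equation}\label{ii}
\int qT^{-2}|N\cdot\nabla v|^2=\int q\,\frac{(\im E)^2}{4T^2}|v|^2+O(\cR).
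\end{equation}
For $\xi\in\R^m$ we have $T^2|\xi|^2=(N\cdot\xi)^2+|N\wedge\xi|^2$ and $|N\wedge\xi|\le T|\Pi\xi|+|\Pi N||\xi|$. Applying this to the real and imaginary parts of $\nabla v$,
\[
|\nabla v|^2\le T^{-2}|N\cdot\nabla v|^2+2|\Pi\nabla v|^2+2T^{-2}|\Pi N|^2|\nabla v|^2 .
\]
We multiply by $q$ and integrate. We use \eqref{i} on the left-hand side and on the last term, and \eqref{ii} on the first term on the right. The result is
\[
\int q\Big(T^2+\re E-\frac{(\im E)^2}{4T^2}\Big)|v|^2\le C(Q_\Pi+\cR).
\]
By \eqref{kappa}, the factor in parentheses equals $(T^2-\kappa^2)(1+\theta^2/T^2)$, which is at least $(1-\kappa^2/|a|^2)T^2$. Together with \eqref{i} for $h=q$, this proves \eqref{ang}.

By \eqref{w2}, the right-hand side of \eqref{comm} is at least $4\eta Q_\Pi-C\gamma Q-C\cR$. In view of \eqref{ang}, we can fix $\gamma$ small and $R_0$ large so that
\begin{equation}\label{pos}
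\|Sv+\cA v\|^2\ge\tfrac12\|\cA v\|^2+cQ .
\end{equation}

The function $d$ is nondecreasing in every direction of $\Gamma$. By \eqref{w1}, one such direction is $N-\sigma T\nabla d$. Thus $N\cdot\nabla d\ge\sigma T$ almost everywhere. Since $\re(\bar v\cA v)=\dv(N|v|^2)$ and $|\nabla T|\le Cq$,
\begin{equation}\label{hardy}
\begin{split}
\re\int\frac Td\,\bar v\cA v&=\int\frac{T\,N\cdot\nabla d}{d^2}|v|^2-\int\frac{N\cdot\nabla T}{d}|v|^2\\
&\ge\sigma\|Tv/d\|^2-C\|qv\|\,\|Tv/d\| .
\end{split}
\end{equation}
Hence $\|Tv/d\|\le C(\|\cA v\|+Q^{1/2})$, and \eqref{pos} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{single}]
If $m=1$, we may take $Y=(0,\infty)$ and $a>0$. Then $w=w(0)\cos(\sqrt E\,y)$, and the growth condition forces $w(0)=0$. Let $m\ge2$.

\medskip
\emph{Case $\kappa\ge|a|$.} Since $\Gamma$ contains no line, $-a\notin\Gamma$. Hence $-a\cdot y\le\delta_0|y|+C$ in $Y$, for some $\delta_0\in(0,|a|)$. Fix $\delta\in(\delta_0,|a|)$. Then $v=e^{-\delta|y|}w$ belongs to $L^2(Y)$, and by \eqref{cacc} to $H^1(Y)$. If $w\not\equiv0$ we normalize $\|v\|_Y=1$. Testing the equation with $e^{-2\delta|y|}\bar w$ gives
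\[
E=\|\nabla v\|_Y^2-\delta^2-2i\delta\im\int_Y\bar v\,\frac y{|y|}\cdot\nabla v .
\]
By \eqref{kappa}, the real part yields $\|\nabla v\|_Y^2=\theta^2-\kappa^2+\delta^2<\theta^2$. The imaginary part then yields $\kappa|\theta|\le\delta\|\nabla v\|_Y<\kappa|\theta|$, a contradiction.

\medskip
\emph{Case $\kappa<|a|$.} We replace $a$ by $a-t\ell$, with $t>0$ so small that the conditions $a\in\inte\Gamma$ and $\kappa<|a|$ persist. By \eqref{ell}, we now have
\begin{equation}\label{decay}
e^{a\cdot y+c|y|}w\in L^2(Y).
\end{equation}
We use the weight \eqref{weight}, with $\gamma,R_0$ as in Lemma~\ref{carlinf}, and we wish to apply Lemma~\ref{absorb} in dimension $m$ to $\cL=-\Delta-E$. By \eqref{w1} and \eqref{w2}, $|\nabla(1/T)|\le C/|y|$ and $|D^2T|\le CT^3$. Thus $K_1$, and hence $\varepsilon_0$, can be fixed independently of $\mu$.

We claim that there exists $R$ such that $w$ satisfies the $(\varepsilon_0,R)$-layer estimate for every $\mu\ge0$ and every $p\in\partial Y$ with $|p|\ge R^2$. Otherwise, for each large $j$, the $(\varepsilon_0,j)$-layer estimate fails for some $\mu_j$ and some $p_j$ with $|p_j|\ge j^2$. Let $T_j=T(p_j)\ge|a|$, and change variables by $y=p_j+x/T_j$. The rescaled weights $\Phi(p_j+x/T_j)-\Phi(p_j)$ have Hessians bounded by $C/|p_j|$ in $B_j$. Along a subsequence they converge to $a_\infty\cdot x$, with $a_\infty\in\inte\Gamma$ by \eqref{w1}. We may also assume that $T_j(Y-p_j)\to Y'$ and $E/T_j^2\to E_\infty\in\cE$. After normalization \eqref{fail} holds, and the solution given by Lemma~\ref{compact} contradicts Lemma~\ref{far}. The claim is proved.

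Now take
\[
U=U_0\cap\{|y|>R_1\},\qquad U'=U_0\cap\{|y|>4R_1\},
\]
and a cut-off $\zeta$ which vanishes in $B_{2R_1}$ and equals $1$ outside $B_{3R_1}$. If $R_1$ is large, independently of $\mu$, all the hypotheses of Lemma~\ref{absorb} hold. In particular $T^2e^\Phi w\in L^2(Y\cap U)$ by \eqref{decay}, because $g^{1-\gamma}$ is sublinear. Therefore, with $C'$ independent of $\mu$,
\[
\|e^\Phi w/\langle y\rangle\|_{Y\cap U}\le C'(1+\mu)^2\|e^\Phi w\|_{Y\cap U\cap B_{4R_1}} .
\]
We have $g\le8R_1$ in $B_{4R_1}$. Letting $\mu\to\infty$, we find that $w$ vanishes in the nonempty open set $Y\cap\{g>9R_1\}$. Since $w$ is analytic in $Y$, it vanishes identically.
\end{proof}

\subsection{All frequencies}

\begin{proposition}\label{uniform}
Let $a\in\inte\Gamma$ and $a_z\in\R^k$. There exists $C$ with the following property. Let $\xi\in\R^k$ and $E=-(\xi+ia_z)\cdot(\xi+ia_z)$. If $w$ is a Neumann solution of $-\Delta w-Ew=f$ in $Y$, and $e^{a\cdot y}w$, $e^{a\cdot y}f$ belong to $L^2(Y)$, then
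\begin{equation}\label{unif}
\|e^{a\cdot y}w/\langle y\rangle\|_Y\le C\|e^{a\cdot y}f\|_Y .
\end{equation}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{absorb} with $U=U'=\R^m$, $\zeta=1$, $T=1$, $\Phi=a\cdot y$ and $V=-E$. Note that $\re V=|\xi|^2-|a_z|^2\ge-|a_z|^2$, and that $1+d\le C\langle y\rangle$.

For a linear weight the right-hand side of \eqref{comm} vanishes, so $\|Sv+\cA v\|\ge\|\cA v\|$. The computation \eqref{hardy}, with $N=a$ and $q=0$, gives $\|\cA v\|\ge c\|v/d\|$. Both steps are valid for every $E\in\C$ and $m\ge1$. Hence \eqref{CH} holds uniformly in $\xi$, and this fixes $\varepsilon_0$.

It remains to find $R$ such that the $(\varepsilon_0,R)$-layer estimate holds for all $p\in\partial Y$, all $\xi$ and all solutions. If there is none, we get points $p_j$, frequencies $\xi_j$, and solutions in $Y-p_j$ which satisfy \eqref{fail}. By \eqref{cacc} with $\rho=3$, the numbers $\re V_j$ are bounded from above. Hence $\xi_j$ is bounded, and Lemma~\ref{compact} applies along a subsequence. If $p_j$ converges, the limit domain is a translate of $Y$, and we contradict Proposition~\ref{single}. If $|p_j|\to\infty$, we contradict Lemma~\ref{far}.
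\end{proof}

\begin{proof}[Proof of Theorem~\ref{liouville}]
Write $a=(a_z,a_y)$, so that $a_y\in\inte\Gamma$. Let $a'=a_y-t\ell\in\inte\Gamma$, with $t>0$ small, and set $v=e^{a_z\cdot z+a'\cdot y}u$. By \eqref{ell}, there are $c,N_0>0$ such that
\begin{equation}\label{tail}
e^{c\langle y\rangle}\langle z\rangle^{-N_0}v\in L^2(D).
\end{equation}
If $k=0$, then \eqref{unif} gives $u\equiv0$ at once. Otherwise let $\rho=e^{-\langle z\rangle/L}$, with $L\ge1$. Since $\rho$ only depends on $z$, the function $\rho u$ is a Neumann solution of $-\Delta(\rho u)=F$, where
\[
|F|\le CL^{-1}\rho\,(|u|+|\nabla u|).
\]
By \eqref{cacc} on unit balls, $\|\rho\,e^{a_z\cdot z+a'\cdot y}\nabla u\|_D\le C\|\rho v\|_D<\infty$, with $C$ independent of $L$.

Take the Fourier transform in $z$ of $e^{a_z\cdot z}\rho u$. For almost every $\xi$ it satisfies the hypotheses of Proposition~\ref{uniform}, with $a'$ in place of $a$. By Plancherel's theorem,
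\[
\|\rho v/\langle y\rangle\|_D\le CL^{-1}\|\rho v\|_D .
\]
We split the last norm at $\langle y\rangle=\sqrt L$. Using \eqref{tail} and $\rho\langle z\rangle^{N_0}\le CL^{N_0}$, we get
\[
\|\rho v\|_D\le\sqrt L\,\|\rho v/\langle y\rangle\|_D+CL^{N_0}e^{-c\sqrt L}.
\]
Hence $\|\rho v/\langle y\rangle\|_D\to0$ as $L\to\infty$. Since $\rho$ increases to $1$, we conclude that $v\equiv0$. This completes the induction.
\end{proof}

\section{The three-spheres inequality}\label{s4}

In this section all constants only depend on the a-priori data, and $r_0\le\min\{1,\rho_0/4\}$ is decreased when necessary.

There exists $\sigma=\sigma(M)>0$ such that $\Omega\cap B_r(x_0)$ contains a ball of radius $4\sigma r$. We move the centre of this ball to the origin and dilate by $1/r$, keeping the same notation. Then
\begin{equation}\label{scaled}
B_{4\sigma}\subset\Omega\cap B_1(x_0),\qquad|A(x)-A(y)|\le Kr|x-y|,\qquad |b|,|V|,|\beta|\le K,
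\end{equation}
and \eqref{quasi} holds with the modulus $t\mapsto\omega(rt)$. We set
\[
|x|_0=\big(A(0)^{-1}x\cdot x\big)^{1/2},\qquad\varphi=e^{-\lambda_0|x|_0^2},\qquad U=\{|x|>\sigma,\ |x|_0<5\sqrt K\}.
\]
Note that $U\subset B_{5K}\subset B_{6K}(x_0)$.

We recall the interior Carleman estimate for Lipschitz coefficients, see \cite[\S17.2]{Ho} or \cite[Appendix~A]{LL}. Since $|x|_0^2$ has no critical point in $\overline U$, there exist $\lambda_0,\tau_0,C$ such that
\begin{equation}\label{carl}
\tau^3\|e^{\tau\varphi}w\|^2+\tau\|e^{\tau\varphi}\nabla w\|^2\le C\|e^{\tau\varphi}\dv(A\nabla w)\|^2
\end{equation}
for every $\tau\ge\tau_0$ and every $w\in H^2$ with compact support in $U$. We fix such a $\lambda_0$, and we increase $\tau_0\geq 1$ so that the right-hand side is bounded by $C\|e^{\tau\varphi}\cL w\|^2$. Finally we set
\begin{equation}\label{X}
X=A\nabla\varphi=-2\lambda_0\varphi\,\big(x+O(r)\big)\quad\text{in }B_{6K}.
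\end{equation}

\begin{lemma}[Transversality]\label{trans}
There exists $c>0$ such that $X\cdot\nu\le-c$ almost everywhere on $\partial\Omega\cap U$, and $X\cdot\nabla d\ge c$ almost everywhere in $\Omega\cap U\cap\{d<\sigma\}$.
\end{lemma}

\begin{proof}
We apply \eqref{quasi} with $z=4\sigma\nu(x)$. For almost every $x\in\partial\Omega\cap B_{6K}$ we get
\[
x\cdot\nu(x)\ge4\sigma-7K\omega(7Kr)\ge3\sigma .
\]
With \eqref{X}, this gives the first statement.

It also shows that $(x-z)\cdot\nabla1_\Omega\le0$ in $B_{6K}$, in the sense of distributions, for every $z\in B_{2\sigma}$. Since $\Omega$ is open and each boundary point is a limit of exterior points, it follows that $p+t(p-z)\notin\Omega$ for $p\in\partial\Omega\cap B_{6K}$ and small $t>0$.

Let $d$ be differentiable at $x\in\Omega\cap U$, with $d(x)<\sigma$, and let $p=x-d(x)\nabla d(x)$ be the nearest boundary point. Since $B_{d(x)}(x)\subset\Omega$, we must have $(p-z)\cdot\nabla d(x)\le0$ for all $z\in B_{2\sigma}$. Thus $p\cdot\nabla d(x)\le-2\sigma$ and $x\cdot\nabla d(x)\le-\sigma$. We conclude by \eqref{X}.
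\end{proof}

\begin{lemma}[Carleman estimate with a Hardy term]\label{CHlem}
For every $\tau\ge\tau_0$ and every $w\in H^2$ with compact support in $\Omega\cap U$,
\[
\|\tau e^{\tau\varphi}w/d\|\le C\|e^{\tau\varphi}\cL w\| .
\]
\end{lemma}

\begin{proof}
Let $v=e^{\tau\varphi}w$ and $Sv=-\dv(A\nabla v)-\tau^2(X\cdot\nabla\varphi)v$. Then
\[
-e^{\tau\varphi}\dv(A\nabla w)=Sv+2\tau X\cdot\nabla v+\tau(\dv X)v .
\]
Rellich's identity, which only involves first derivatives of $A$ and $X$, gives
\[
\Big|\re\int Sv\;\tau X\cdot\nabla\bar v\Big|\le C\big(\tau\|\nabla v\|^2+\tau^3\|v\|^2\big).
\]
Expanding $\|Sv+2\tau X\cdot\nabla v\|^2$ and using \eqref{carl}, we obtain
\begin{equation}\label{Xv}
\tau\|X\cdot\nabla v\|+\tau\|v\|\le C\|e^{\tau\varphi}\cL w\| .
\end{equation}
On the other hand, by Lemma~\ref{trans},
\begin{align*}
c\|v/d\|^2-C\|v\|^2&\le\int\frac{X\cdot\nabla d}{d^2}|v|^2=\int\frac{\dv(X|v|^2)}{d}\\
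&\le C\big(\|X\cdot\nabla v\|+\|v\|\big)\|v/d\| .
\end{align*}
Thus $\|v/d\|\le C(\|X\cdot\nabla v\|+\|v\|)$, and \eqref{Xv} concludes the proof.
\end{proof}

\begin{lemma}[Validity of the layer estimate]\label{LElem}
For every $\varepsilon>0$ there exists $R$, only depending on $\varepsilon$ and on the a-priori data, with the following property. Let $\tau\ge R^2$, $\Phi=\tau\varphi$ and $T=\tau$. Then every solution in $U$ with $f=0$ satisfies the $(\varepsilon,R)$-layer estimate at every $p\in\partial\Omega$ with $|p|_0\le\frac92\sqrt K$.
\end{lemma}

\begin{proof}
Otherwise, for each large $j$, the $(\varepsilon,j)$-layer estimate fails for some admissible domain $\Omega_j$, coefficients, solution and point $p_j$, and some $\tau_j\ge j^2$. We translate $p_j$ to the origin and dilate by $\tau_j$. In $B_j$ the new domain coincides with an $M$-epigraph $D_j$. Passing to a subsequence,
\[
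D_j\to D,\qquad A_j(p_j)\to A_\infty,\qquad\nabla\varphi_j(p_j)\to a .
\]
The rescaled matrices tend to $A_\infty$, the rescaled coefficients $b,V,\beta$ tend to zero, and the rescaled weights, normalized to vanish at the origin, tend to $a\cdot x$. Lemma~\ref{compact} provides a solution $u\not\equiv0$ of $\dv(A_\infty\nabla u)=0$ in $D$, with zero conormal derivative, such that $e^{a\cdot x}u$ has polynomial growth.

Fix $\rho>0$ and let $j$ be large. By \eqref{quasi},
\[
(z-x)\cdot\nu(x)\le2\rho\,\omega(2\rho/\tau_j)
\]
for almost every $x\in\partial D_j\cap B_\rho$ and every $z\in D_j\cap B_\rho$. The right-hand side tends to zero. Hence $D$ has a supporting half-space at each of its boundary points, and so it is convex.

By Lemma~\ref{trans}, $A_\infty a\cdot\nu\le-c/2$ almost everywhere on $\partial D_j\cap B_\rho$. Thus $1_{D_j}$ is nondecreasing in $B_\rho$ along each vector of $B_{c/2}(A_\infty a)$. In the limit we find $A_\infty a\in\inte\Gamma(D)$.

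The substitution $x=A_\infty^{1/2}y$ turns $u$ into a harmonic Neumann solution in $D'=A_\infty^{-1/2}D$. It turns $a\cdot x$ into $a'\cdot y$, where $a'=A_\infty^{-1/2}(A_\infty a)\in\inte\Gamma(D')$. This contradicts Theorem~\ref{liouville}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Let $U'=\{|x|>3\sigma,\ |x|_0<4\sqrt K\}$. Choose a cut-off $\zeta$, with $\|\zeta\|_{C^2}\le C$, which is supported in $\{|x|\ge2\sigma,\ |x|_0\le\frac92\sqrt K\}$ and equals $1$ in a neighbourhood of $\overline{U'}$ of fixed width. We claim that there exists $\tau_1$ such that
\begin{equation}\label{max}
\|e^{\tau\varphi}u\|_{\Omega\cap U}\le C\tau\|e^{\tau\varphi}u\|_{(\Omega\cap U)\setminus U'}\quad\text{for every }\tau\ge\tau_1 .
\end{equation}
If $B_{6K}(x_0)\subset\Omega$, this follows from \eqref{carl} for $\zeta u$ and Caccioppoli's inequality. Otherwise $d\le12K$ in $\Omega\cap U$, and we use Lemma~\ref{absorb} with $\Phi=\tau\varphi$ and $T=\tau$. Lemma~\ref{CHlem} determines $K_1$, and hence $\varepsilon_0$. Lemma~\ref{LElem} then determines $R$. All the hypotheses hold for $\tau$ large, and \eqref{abs} gives \eqref{max}.

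We have $\varphi\le1$ everywhere, $\varphi\ge e^{-9K\lambda_0}$ in $B_2(x_0)\subset B_3$, and $\varphi\le e^{-16K\lambda_0}$ where $|x|_0\ge4\sqrt K$. Recalling that $B_{4\sigma}\subset\Omega\cap B_1(x_0)$, we deduce
\[
\|u\|_{\Omega\cap B_2(x_0)}\le Ce^{2\tau}\|u\|_{\Omega\cap B_1(x_0)}+Ce^{-c\tau}\|u\|_{\Omega\cap B_{6K}(x_0)}
\]
for $\tau\ge\tau_1$. After increasing $C$, the same holds for all $\tau\ge0$. Optimizing in $\tau$ gives \eqref{3s} with $\alpha=c/(2+c)$.
\end{proof}

\section{Propagation of smallness and the spectral inequality}\label{s5}

The chain of balls argument, see for instance \cite[Theorem~5.1]{ARRV}, can now be run with centres in $\overline\Omega$.

\begin{theorem}[Propagation of smallness up to the boundary]\label{PS}
Let $\Omega$ be quasiconvex and assume \eqref{coeff}. Let $G\subset\overline\Omega$ be compact and connected, $x_0\in G$ and $0<r\le r_0$. Let $U$ be an open set containing $B_{6Kr}(x)$ for every $x\in G$. If $u\in L^2(\Omega\cap U)$ solves \eqref{pb} in $U$ with $f=0$, then
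\[
\|u\|_{\Omega\cap G}\le C\|u\|^\delta_{\Omega\cap B_r(x_0)}\|u\|^{1-\delta}_{\Omega\cap U},
\]
where $C>0$ and $\delta\in(0,1)$ only depend on the a-priori data and on $(\diam G)/r$.
\end{theorem}

\begin{proof}
Normalize $\|u\|_{\Omega\cap U}=1$. Choose a maximal $r/3$-separated subset of $G$ containing $x_0$. It has $J\le C(1+(\diam G)/r)^n$ points. Since $G$ is connected, each of them is joined to $x_0$ by a chain of at most $J$ of these points, with steps shorter than $r$. For consecutive points $x,x'$ we have $B_r(x')\subset B_{2r}(x)$, so \eqref{3s} gives $\|u\|_{\Omega\cap B_r(x')}\le C\|u\|^\alpha_{\Omega\cap B_r(x)}$. We iterate, and sum over the $J$ balls, which cover $G$. The result follows with $\delta=\alpha^J$.
\end{proof}

To treat measurable sets we follow Burq and Moyano \cite{BM} and use the following special case of a theorem of Logunov and Malinnikova \cite[Theorem~5.1]{LM}. Let $\mathbf B_\rho$ denote concentric balls of $\R^{n+1}$. Let $v$ be a real solution of $\dv(\mathbf A\nabla v)=0$ in $\mathbf B_{3r}$, with $\mathbf A$ symmetric, uniformly elliptic and Lipschitz. Let $\Sigma\subset\mathbf B_r$ be a subset of a hyperplane, with $n$-dimensional measure at least $m_0>0$. Then
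\begin{equation}\label{LM}
\sup_{\mathbf B_r}|\nabla v|\le C\big(\sup_\Sigma|\nabla v|\big)^\vartheta\big(\sup_{\mathbf B_{3r}}|\nabla v|\big)^{1-\vartheta},
\end{equation}
where $C$ and $\vartheta\in(0,1)$ only depend on $n,r,m_0$ and on the ellipticity and Lipschitz constants of $\mathbf A$.

\begin{proof}[Proof of Theorem~\ref{spectral}]
Constants may now also depend on $\diam\Omega$ and $|\cO|$. By the trace inequality, after adding a controlled constant to $V$ we may assume $H\ge1$. Let $\phi_j$ be real orthonormal eigenfunctions, with eigenvalues $\lambda_j$. It suffices to consider a real function $f=\sum_{\lambda_j\le\lambda}f_j\phi_j$. As in \cite{JL,LZ}, set
\[
u(x,t)=\sum_{\lambda_j\le\lambda}f_j\,\frac{\sinh(\sqrt{\lambda_j}\,t)}{\sqrt{\lambda_j}}\,\phi_j(x),\qquad E_0=e^{2\sqrt\lambda}\|f\|_\Omega .
\]
Then $u$ solves the homogeneous problem \eqref{pb} in the quasiconvex set $\Omega\times\R$, with leading matrix $\mathrm{diag}(A,1)$ and $b=0$. Moreover $u(\cdot,0)=0$, $\partial_tu(\cdot,0)=f$, and by orthogonality
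\begin{equation}\label{orth}
\|f\|_\Omega\le\sqrt3\,\|u\|_{\Omega\times(0,1)},\qquad\|u\|_{\Omega\times(-2,2)}\le CE_0 .
\end{equation}

The set $\{x\in\Omega\ |\ d(x)<5r\}$ has measure at most $Cr$. Hence, for a small controlled $r$, there exists $x_0$ such that $B_{4r}(x_0)\subset\Omega$ and $|\cO\cap B_r(x_0)|\ge cr^n$. Centre the balls $\mathbf B_\rho$ at $(x_0,0)$.

If $r$ is small, the equation for $u$ has a solution $w$ in $\mathbf B_{4r}$ with $\frac12\le w\le2$ and $|\nabla w|\le C$. The quotient $v=u/w$ solves $\dv(\mathbf A\nabla v)=0$, with $\mathbf A=w^2\,\mathrm{diag}(A,1)$. For both facts see \cite[Lemmas~4.2 and 4.3]{ARRV}. Interior estimates and \eqref{orth} give $|\nabla v|\le CE_0$ in $\mathbf B_{3r}$.

On $\{t=0\}$ we have $v=0$ and $|\nabla v|\le2|f|$. By Chebyshev's inequality, $|f|\le C\|f\|_\cO$ on a subset of $\cO\cap B_r(x_0)$ of at least half its measure. Thus \eqref{LM} yields
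\[
\|u\|_{\mathbf B_r}\le C\sup_{\mathbf B_r}|\nabla v|\le C\|f\|_\cO^\vartheta E_0^{1-\vartheta}.
\]
We apply Theorem~\ref{PS} in $\Omega\times\R$, with $G=\overline\Omega\times[0,1]$ and $U=\R^n\times(-2,2)$. By \eqref{orth},
\[
\|f\|_\Omega\le C\|f\|_\cO^{\vartheta\delta}\big(e^{2\sqrt\lambda}\|f\|_\Omega\big)^{1-\vartheta\delta},
\]
and \eqref{LR} follows. The statement on convex domains follows from the comments after Definition~\ref{qc}, since $|\Omega|\ge|\cO|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{control}]
As $t_0\le1$, we may again assume $H\ge1$. For any nonnegative self-adjoint operator, the spectral inequality \eqref{LR} implies
\[
\|e^{-t_0H}f\|_\Omega^2\le C'e^{C'/t_0}\int_0^{t_0}\|e^{-tH}f\|_\cO^2\,dt\quad\text{for every }f\in L^2(\Omega),
\]
with $C'$ only depending on the constant in \eqref{LR}. This is the Lebeau--Robbiano method \cite{LR1}, in the form given by Miller \cite{Mi}. By duality, this observability inequality is equivalent to the statement.
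\end{proof}

\end{document}
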